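# The HYL bosonic loop soup for every cutoff and every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickson and Vogel found the local limit of the canonical bosonic loop soup with Huang–Yang–Luttinger (HYL) interaction under three restrictions: the interaction acts only on loops longer than a power of the volume, the density is not critical, and space is tiled by independent boxes. We remove all three. The cutoff may diverge arbitrarily slowly or stay fixed, so the full HYL model is included. We prove that there is a single condensation threshold, above which the condensate is one loop. The gas converges locally, in total variation, to a Poisson loop soup plus Brownian interlacements, both in the tiling and on the torus. When the transition is discontinuous, we show that the critical density is uncondensed. For the full model and for diverging cutoffs we also find the exact coexistence law.

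## 1. Introduction and results

### 1.1 The model

Fix $d\ge3$ and $\beta,b>0$, and put $\gamma=\beta b$. For $L\in\mathbb N$ let $\Lambda=[-L/2,L/2)^d$ and $V=L^d$. Let $p_s^L$ be the heat kernel of standard Brownian motion on $\mathbb R^d/L\mathbb Z^d$, and put
$$a_k=(2\pi\beta k)^{-d/2},\qquad \rho_c=\sum_{k\ge1}a_k .$$

A loop of length $k$ is a closed path of duration $\beta k$, extended periodically. Given a particle number $N=N_L$ and a cutoff $q_L\in\mathbb N$, the numbers $n_k$ of loops of length $k$ have law $W(n)/Z$ on $\{\sum kn_k=N\}$, where
$$W(n)=\prod_k\frac{(Va_k^L/k)^{n_k}}{n_k!}\,\exp\Big(\frac{\gamma}{2V}\sum_{k\ge q_L}k^2n_k^2\Big).$$
The mean-field part of the HYL energy is constant here and is omitted. Given the counts, the loops are independent Brownian bridges with uniform roots in $\Lambda$. We treat two geometries.

* **Torus.** Here $a_k^L=p^L_{\beta k}(0)$, and the bridges live on the torus.
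* **Tiling**, as in [DV]. Here $a_k^L=a_k$, and the bridges live in $\mathbb R^d$. We superpose independent copies of the model in boxes $\Lambda+Lz$, $z\in\mathbb Z^d$, whose union contains a centred ball of radius $\ell_L\gg\sqrt V$.

Throughout, $L\to\infty$ and we assume only
$$N/V\to\rho\in(0,\infty),\qquad q_L\to q\in\mathbb N\cup\{\infty\},\qquad q_L=o(V).$$
The case $q=\infty$ is the *partial* HYL model, and $q=1$ is the *full* one.

### 1.2 Previous results and what is new

Armendáriz, Ferrari and Yuhjtman [AFY] connected the free Bose gas to random interlacements. Vogel [V] obtained interlacements as a thermodynamic limit for the free and mean-field gases.

To my knowledge, the best result on the HYL limit measure is [DV, Theorem 2.1]. It identifies the limit of the tiling for $N=\lfloor\rho V\rfloor$ and $\rho\ne\rho_c^{\rm HYL}$, provided that
$$q_L\gg V^{2/3}\ \ (d=3),\qquad q_L\gg (V\log V)^{1/2}\ \ (d=4),\qquad q_L\gg V^{1/2}\ \ (d\ge5).$$
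Smaller cutoffs, the full model and the critical density are left open in [DV, §3.4–3.5].

Adams and Dickson [AD1, AD2] proved grand-canonical large deviation principles. For the full model they described the stationary points by the Lambert function and proved uniqueness of the optimiser in some parameter ranges. They also found a parameter with two optimisers, and asked how the measure concentrates around them. Later work treats loop lengths in the ideal gas [KVZ, Su] and the free energy for pair interactions [K], but not HYL limit measures.

This paper adds four things.

1. It gives the phase diagram and the limit for all the cutoffs above, including $q_L\equiv1$.
2. It settles the critical density, and for $q\in\{1,\infty\}$ the whole coexistence window.
3. It proves the limit on a single torus, with no tiling.
4. The convergence is in total variation.

No result of [DV] is used in the proofs.

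### 1.3 Limit objects

Let $\mathbb B_y^k$ be the law of the Brownian loop of length $k$ rooted at $y\in\mathbb R^d$. Let $\mathbb B_y^\infty$ be the law of two-sided Brownian motion through $y$. The *particles* of a trajectory $w$ are the paths $w(\beta i+\cdot)$, with $i\in\mathbb Z/k\mathbb Z$, or $i\in\mathbb Z$ if $k=\infty$. Such a particle *lies in* $K$ if $w(\beta i)\in K$.

For $k\le\infty$, let $\nu_k$ be the measure on trajectories modulo time shifts in $\beta\mathbb Z$ determined by
$$\int\nu_k(dw)\sum_iF(w(\beta i+\cdot))=\int_{\mathbb R^d}\mathbb B_y^k[F]\,dy .\tag{1.1}$$
For finite $k$, $\nu_k=k^{-1}\int\mathbb B^k_y\,dy$. The measure $\nu_\infty$ comes from restricting the shift-invariant measure $\int\mathbb B_y^\infty dy$ to paths for which $|w(\beta i)|$ is smallest at $i=0$. Modulo all shifts, $x\nu_\infty$ is the intensity of Brownian interlacements [Sz] with particle density $x$, that is, occupation time $\beta x$ per unit volume.

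Write $\mathsf S(u,x)$ for the law of the Poisson process with intensity $\sum_{k<\infty}u_k\nu_k+x\nu_\infty$. For $u_k=a_ke^{\beta\mu k}$, its finite loops form the free bosonic soup with chemical potential $\mu$.

For a bounded Borel set $K$ and $T\in\mathbb N$, let $\xi^{K,T}$ be the point process of particles lying in $K$, restricted to the time interval $[0,\beta T]$. On the torus, each particle is lifted to a path starting in $\Lambda$. **Local convergence** means that the law of every $\xi^{K,T}$ converges in total variation.

In the tiling we require more. For each compact $K_0$ and each $T$, there must be couplings under which, with probability tending to one, the trajectories meeting $K_0$ are matched bijectively. Matched trajectories must be the same loop, or agree on an arc containing all their visits to $K_0$ and a further time $\beta T$. This implies convergence in the sense of [DV], whose test functions are shift-invariant and see only the part of a trajectory in a compact set.

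### 1.4 Results

Put $\gamma_k=\gamma\mathbf 1\{k\ge q\}$ and
$$\eta_k(w)=\frac wk\Big(1-\log\frac w{a_k}\Big),\qquad f_k(w)=\eta_k(w)+\frac{\gamma_k}2w^2 .$$
On $\mathcal K_\rho=\{u\in[0,\infty)^{\mathbb N}:|u|:=\sum u_k\le\rho\}$ define
$$\Phi_\rho(u)=\sum_kf_k(u_k)+\frac\gamma2(\rho-|u|)^2 .$$
Call a maximiser *normal* if $|u|=\rho$, and *condensed* otherwise. We shall see that every maximiser has a *multiplier* $t$ with $f_k'(u_k)=t$ for all $k$.

Let $\mathsf T(y)=\sum_{m\ge1}m^{m-1}y^m/m!$. For $0\le y\le1/e$ it is the solution in $[0,1]$ of $\mathsf Te^{-\mathsf T}=y$. Let $G(y)=\sum_{m\ge1}m^my^m/m!$, which equals $\mathsf T/(1-\mathsf T)$ for $y<1/e$ and is infinite otherwise.

Put $t_{\min}=\max\{0,q^{-1}\log(e\gamma qa_q)\}$, with $t_{\min}=0$ if $q=\infty$. For $t\ge t_{\min}$ set $y_k(t)=\gamma ka_ke^{-kt}$ and
$$v_k(t)=\begin{cases}a_ke^{-kt},&k<q,\\ \mathsf T(y_k(t))/(\gamma k),&k\ge q,\end{cases}\qquad r(t)=\sum_kv_k(t),\qquad R(t)=r(t)+\frac t\gamma .$$

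**Theorem 1 (phase diagram).** For every $q\in\mathbb N\cup\{\infty\}$ there is $\rho_*=\rho_*(q)\in(0,e\rho_c]$ with the following properties.

(a) For $\rho>\rho_*$ the maximiser is unique and condensed. It equals $v(t)$, where $t$ is the largest root of $R(t)=\rho$. Its condensate density $x(\rho)=t/\gamma$ is continuous and strictly increasing. Put $x_*=x(\rho_*+)$.

(b) For $\rho<\rho_*$ all maximisers are normal. At $\rho_*$ there is a normal maximiser $u^0$, and there is a condensed one if and only if $x_*>0$. In that case the condensed one is $u^1=v(t_1)$ with $t_1=\gamma x_*$, and the multiplier $t_0$ of any normal maximiser satisfies $0<t_0<t_1$.

(c) There are always finitely many maximisers. If $q\in\{1,\infty\}$ or $e\gamma qa_q\le1$, the normal maximiser is unique for every $\rho\le\rho_*$. Otherwise it is unique for all but finitely many such $\rho$.

(d) The transition is continuous, meaning $x_*=0$, if and only if
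$$\sum_{k<q}\gamma ka_k+\sum_{k\ge q}G(\gamma ka_k)\le1.\tag{1.2}$$
This never holds for $d=3,4$. For $d\ge5$ it holds exactly when $b\le b_c(q)$, for some $b_c(q)>0$.

(e) For $q=1$, $\rho_*\to ea_1>\rho_c$ as $b\to\infty$.

For $q=\infty$, maximising at fixed $|u|$ gives the variational problem of [DV]. Thus $\rho_*(\infty)$ is their $\rho_c^{\rm HYL}\le\rho_c$, and $x(\rho)$ is their $\bar\rho$. By (e), strong interaction in the full model moves the threshold in the opposite direction.

**Theorem 2 (limit measure).** Suppose that $\rho\ne\rho_*$, or $x_*=0$, or $N=\rho_*V+O(1)$. In particular, $N=\lfloor\rho V\rfloor$ is allowed for every $\rho>0$. In both geometries the following holds.

* If $\rho>\rho_*$, the gas converges locally to $\mathsf S(u,x(\rho))$, where $u$ is the maximiser. In probability, the longest loop has length $(x(\rho)+o(1))V$, and the densities $(kn_k/V)_k$ of the other loops converge to $u$ in $\ell^1$.
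* If $\rho\le\rho_*$ and the normal maximiser $u$ is unique, the gas converges locally to $\mathsf S(u,0)$.

At the finitely many exceptional densities of Theorem 1(c), every subsequence has a further subsequence converging to a mixture of the laws $\mathsf S(u,0)$ over normal maximisers.

**Theorem 3 (coexistence).** Let $q\in\{1,\infty\}$, $x_*>0$ and $\rho=\rho_*$. Put $\sigma=1$ on the torus and $\sigma=d/2$ in the tiling. Suppose that
$$s_L:=\big(t_1(q_L)-t_0(q_L)\big)\big(N-\rho_*(q_L)V\big)-\big(\sigma-\tfrac12\big)\log V\longrightarrow s\in[-\infty,\infty].$$
Then the probability that the torus, or a given box, has a loop longer than $x_*V/2$ tends to
$$\alpha=\frac{C_*e^s}{1+C_*e^s},$$
with $C_*\in(0,\infty)$ given in (3.6). The local limit is
$$(1-\alpha)\,\mathsf S(u^0,0)+\alpha\,\mathsf S(u^1,x_*)\quad\text{on the torus,}$$
$$(1-\alpha)\,\mathsf S(u^0,\alpha x_*)+\alpha\,\mathsf S(u^1,\alpha x_*)\quad\text{in the tiling.}$$
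If $q_L/\log V\to\infty$, one may replace $q_L$ by $\infty$ in $s_L$.

So the transition takes place over $O(1)$ particles, at distance of order $\log V$ above $\rho_*(q_L)V$. Inside this window the tiling and the torus have different limits. For $2\le q<\infty$ we do not determine the window, nor the weights at the exceptional densities.

The Lambert-function form of the stationary points and the finite-dimensional approximation in Lemma 3.1 follow [AD2]. Comparing the partition functions of two phases is the classical approach to first-order transitions [BK]. Lemma 4.2 is a Brownian-loop analogue of Windisch's theorem [W] on random walk on the torus.

### 1.5 Heat kernel bounds

Constants $c,C>0$ do not depend on $L$. The Fourier series of $p_s^L$ gives
$$|p_s^L(y)-V^{-1}|\le p_s^L(0)-V^{-1}\le Cs^{-d/2}.\tag{1.3}$$
Together with $p^L_{\beta k}(0)=a_k\sum_{z\in\mathbb Z^d}e^{-L^2|z|^2/(2\beta k)}$, this gives in both geometries, for some $C_0\ge1$,
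$$a_k\le a_k^L\le V^{-1}+C_0a_k,\qquad a_k^L\le m^{d/2}a^L_{mk},\qquad a_k^L/a_k=1+O(e^{-cL})\ \text{ for }k\le L.\tag{1.4}$$

## 2. The phase diagram

The set $\mathcal K_\rho$ is compact in the product topology. On it, $-Cu_k\le\eta_k(u_k)\le a_k/k$, so $\Phi_\rho$ is finite. The functions
$$\Phi^M_\rho(u)=\sum_{k\le M}f_k(u_k)+\frac\gamma2\Big(\rho-\sum_{k\le M}u_k\Big)^2+C_0\sum_{k>M}\frac{a_k}k$$
are continuous in $(\rho,u)$ and decrease to $\Phi_\rho(u)$. So $\Phi$ is jointly upper semicontinuous and maximisers exist. Since $\lambda\mapsto\Phi_{\lambda\rho}(\lambda u)$ is continuous, $\Psi(\rho):=\max\Phi_\rho$ is lower semicontinuous. Hence limits of maximisers at converging densities are maximisers.

The derivative $f_k'(w)=\gamma_kw-k^{-1}\log(w/a_k)$ is convex. It decreases where $\gamma_kkw\le1$ and increases afterwards. The number $v_k(t)$ is the solution of $f_k'=t$ on the decreasing part. We have
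$$a_ke^{-kt}\le v_k(t)\le ea_ke^{-kt},\qquad -\gamma v_k'(t)=\frac{\gamma kv_k}{1-\gamma_kkv_k}=\begin{cases}y_k(t),&k<q,\\G(y_k(t)),&k\ge q.\end{cases}\tag{2.1}$$
Since $r$ is a power series in $e^{-t}$ with nonnegative coefficients, it is strictly decreasing, and $r$ and $R$ are strictly convex. For $s>t_{\min}$ with $r(s)<\rho$,
$$\frac d{ds}\Phi_\rho(v(s))=\gamma\,r'(s)\,(R(s)-\rho).\tag{2.2}$$

Given $u$, put $z_k=\gamma_kku_k$, and call the index $k$ *high* if $z_k>1$.

**Lemma 2.1.** Let $u$ be a maximiser and $x=\rho-|u|$.

(i) We have $0<u_k\le ea_k$ for all $k$, and $u$ has a multiplier $t\ge t_{\min}$.

(ii) At most one index is high, and none is if $t_{\min}=0$. At all other indices, $u_k=v_k(t)$.

(iii) If $x>0$, then all $z_k\le\frac12$, $t=\gamma x>t_{\min}$, $R(t)=\rho$ and $R'(t)>0$.

*Proof.* (i) Positivity follows from $f_k'(0+)=\infty$. Replacing $u_k$ by $0$ does not decrease the sum of the quadratic terms. So $\eta_k(u_k)\ge0$, that is, $u_k\le ea_k$. Moving mass between coordinates shows that $f_k'(u_k)=t$ is independent of $k$. Decreasing $u_1$ gives $t\ge\gamma x\ge0$. For finite $q$ we also have $t\ge\min f_q'=q^{-1}\log(e\gamma qa_q)$.

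(ii) Moving mass also gives $f_j''(u_j)+f_k''(u_k)\le0$ for $j\ne k$, which excludes two high indices. If $t_{\min}=0$, then $z_k\le e\gamma_kka_k\le1$, because $ka_k$ decreases.

(iii) Each $u_k$ can now be varied freely. So $t=\gamma x$ and $f_k''(u_k)+\gamma\le0$, which gives $z_k\le\frac12$. Hence $t>t_{\min}$, $u=v(t)$ and $R(t)=\rho$. If $R'(t)\le0$, strict convexity gives $R(s)>\rho$ for $s<t$. Then (2.2) is negative just to the left of $t$, contradicting maximality. ∎

By (iii), there is at most one condensed maximiser at each density. The next lemma gives a single threshold, although $\Phi_\rho$ is not concave.

**Lemma 2.2.** Let $u$ be a condensed maximiser at $\rho$, and let $u'$ be a normal maximiser at $\rho'\ge\rho$. Let $t,t'$ be their multipliers. Then $t'<t$ and $\rho'=\rho$.

*Proof.* Let $x=\rho-|u|$. For $k\ge q$ and $w>u_k$ put
$$h(w)=\frac1{w-u_k}\int_{u_k}^w\frac1k\log\frac y{a_k}\,dy-\gamma u_k .$$
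This function is strictly increasing, and
$$f_k(u_k)+\tfrac\gamma2(w-u_k)^2-f_k(w)=(w-u_k)h(w).$$
Adding the whole condensate to $u_k$ cannot increase $\Phi_\rho$. Therefore
$$h(u_k+x)\ge0.\tag{2.3}$$

Suppose $t'\ge t$. Then $u_j'\le u_j$ at every index that is not high for $u'$. Since $|u'|\ge|u|+x$, there is a high index $k$, and $u_k'\ge u_k+x$. Lowering $u_k'$ to $u_k$ cannot increase $\Phi_{\rho'}$, so $h(u_k')\le0$. With (2.3), this forces $u_k'=u_k+x$ and $h(u_k')=0$. Hence $k^{-1}\log(u_k'/a_k)>\gamma u_k$. This gives $t'=f_k'(u_k')<\gamma x=t$, a contradiction.

So $t'<t$. Since $f_j'\ge t$ on $(0,u_j]$, we have $u_j'>u_j$ for all $j$. By convexity, $f_j'\le t$ on $[u_j,u_j']$. Let $u''$ be the point of the segment $[u,u']$ with $|u''|=\rho$. Then
$$\Phi_{\rho'}(u')\le\Phi_\rho(u'')+t(\rho'-\rho)\le\Phi_\rho(u)+t(\rho'-\rho)=\Phi_{\rho'}(u)-\tfrac\gamma2(\rho'-\rho)^2 .$$
Maximality of $u'$ gives $\rho'=\rho$. ∎

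### Proof of Theorem 1

**(a), (b).** Let $\rho_*$ be the infimum of the densities that have a condensed maximiser. By Lemma 2.1, $0<\min R\le\rho_*\le e\rho_c$. By Lemma 2.2 there is no normal maximiser above $\rho_*$, so Lemma 2.1(iii) gives (a).

Letting $\rho\uparrow\rho_*$ and using $u_k\le ea_k$, we obtain a normal maximiser at $\rho_*$. Letting $\rho\downarrow\rho_*$ shows that $v(\gamma x_*)$ is a maximiser, and that $\gamma x_*$ is the largest root of $R=\rho_*$. So a condensed maximiser exists at $\rho_*$ exactly when $x_*>0$. In that case $t_0<t_1$ by Lemma 2.2.

Suppose $x_*>0$ and $t_0=0$. Then $t_{\min}=0$, $u^0=v(0)$ and $R(0)=R(t_1)=\rho_*$. So $R<\rho_*$ on $(0,t_1)$, and (2.2) gives $\Phi_{\rho_*}(u^1)>\Phi_{\rho_*}(u^0)$. This is impossible, so $t_0>0$.

**(d).** By (2.1), condition (1.2) says that $t_{\min}=0$ and $R'(0+)\ge0$. If $x_*=0$, this follows from Lemma 2.1(iii) on letting $\rho\downarrow\rho_*$.

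Conversely, assume (1.2). Then $u^0$ has no high index, so $\rho_*\le r(0)=R(0)$. Since $R$ is strictly increasing and $R(\gamma x_*)=\rho_*$, we get $x_*=0$. The remaining claims hold because the left side of (1.2) increases with $\gamma$, and $\sum ka_k<\infty$ exactly when $d\ge5$.

**(c).** If $t_{\min}=0$, a normal maximiser is $v(t)$ with $r(t)=\rho$, so it is unique. Now let $q<\infty$.

*Only the index $q$ can be high.* Suppose $k>q$ is high, and put $\theta=k/q$. The function $k(f_q'-f_k')$ is decreasing. Its value at $e\theta a_k$ is
$$\big(1+(\tfrac d2-1)\theta\big)\log\theta-(\theta-1),$$
which is positive because $d\ge3$ and $\log\theta\ge2(\theta-1)/(\theta+1)$. So $f_q'>f_k'$ on $(0,e\theta a_k]$. This interval contains $u_k$. It also contains $u_q$, since $z_q\le1<z_k$ gives $u_q<\theta u_k$.

If $u_q<u_k$, exchanging these two coordinates increases $\Phi_\rho$ by $\int_{u_q}^{u_k}(f_q'-f_k')>0$. If $u_q\ge u_k$, then $t=f_q'(u_q)>f_k'(u_q)\ge f_k'(u_k)=t$. Both cases are impossible.

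A normal maximiser is therefore determined by $w=u_q\in(0,ea_q]$. Its multiplier is $\tau(w):=f_q'(w)$, and
$$\rho=\varrho(w):=w+\sum_{j\ne q}v_j(\tau(w)).$$
Since $y_q(\tau(w))\le1/e$, we have
$$y_j(\tau)\le(q/j)^{1/2}e^{-1}e^{-(j-q)\tau}\qquad(j>q).$$
So $\varrho$ is real-analytic wherever $\tau>0$. On that set, $\varrho'\ge1$ for $w\le1/(\gamma q)$.

*The case $q=1$.* Let $w\le ea_1$ with $\tau=\tau(w)>0$, and put $z=\gamma w$. Note that $2^{-1/2}e^{-1}<\frac12e^{-1/2}$ and $G(\frac12e^{-1/2})=1$. Since $G$ is convex and $G(0)=0$, we get $G(y_j)\le e^{-(j-1)\tau}$ for $j\ge2$. Also $\tau=z-\log(w/a_1)\ge z-1\ge1-1/z$. Hence, for every $\gamma$,
$$\varrho'(w)=1-\Big(1-\frac1z\Big)\sum_{j\ge2}G(y_j)\ge1-\frac{\tau}{e^\tau-1}>0,\qquad \mathsf T(y_j)\le\tfrac12\quad(j\ge2).\tag{2.4}$$
If $t_{\min}>0$, this applies on all of $(0,ea_1]$ and gives uniqueness.

*General $q$ with $t_{\min}>0$.* By analyticity, $\varrho'$ has finitely many zeros in $(0,ea_q]$. So the solutions of $\varrho(w)=\rho$ form finitely many branches. Along a branch, the value of $\Phi_\rho$ has derivative $\tau(w)$ with respect to $\rho$. Distinct solutions at the same $\rho$ have distinct $\tau$, because $w=\rho-\sum_{j\ne q}v_j(\tau)$. So the difference of the values along two branches is strictly monotone on their common range. Ties therefore occur at finitely many densities.

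**(e).** As $b\to\infty$ we have $t_{\min}\to\infty$, so
$$\rho_*=|u^0|\le ea_1+\sum_{j\ge2}ea_je^{-jt_{\min}}\to ea_1.$$
Now fix $\rho<ea_1$. A condensed maximiser at $\rho$ would have $u_1\le1/(2\gamma)$. Then (2.3) with $k=1$ would force the mean of $\log(y/a_1)$ over $[\frac1{2\gamma},\rho+\frac1{2\gamma}]$ to be positive. This mean tends to $\log(\rho/a_1)-1<0$. So $\rho\le\rho_*$ for large $b$. Finally, $\rho_c/a_1=\zeta(d/2)\le\zeta(3/2)<e$. ∎

We also need to know how the threshold depends on a large cutoff.

**Lemma 2.3.** Suppose $x_*(\infty)>0$. For all large $q$ we have $x_*(q)>0$ and
$$0\le\rho_*(q)-\rho_*(\infty)\le Ce^{-cq},\qquad|t_i(q)-t_i(\infty)|\le Ce^{-cq}\quad(i=0,1).$$

*Proof.* Unmarked quantities refer to $q=\infty$. We have
$$\Phi^{(q)}_\rho(u)-\Phi_\rho(u)=\frac\gamma2\sum_{k\ge q}u_k^2.$$
This is nonnegative and tends to zero uniformly on the $\ell^1$-compact set $\{0\le u_k\le ea_k\}$. So limits of maximisers as $q\to\infty$ are maximisers for $q=\infty$.

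By Lemma 2.1(iii) and $G(y)\ge y$, we have $\gamma\sum ka_ke^{-kt}<1$ for all $t>\gamma x_*(q)$. By Theorem 1(d), $\gamma\sum ka_k>1$. Hence $x_*(q)\ge c$. Any limit point of $(\rho_*(q),u^0(q),u^1(q))$ thus gives a normal and a condensed maximiser at the same density. So it equals $(\rho_*,u^0,u^1)$, and $t_i(q)\to t_i$.

Suppose $\rho':=\rho_*(q)<\rho_*$, and let $\hat u$ be the unique maximiser of $\Phi_{\rho'}$. For large $q$ its multiplier is close to $t_0<t_1$. By (2.1), $\hat u_k\ge u_k^1(q)$ for all $k\ge q$. Then
$$\Phi^{(q)}_{\rho'}(\hat u)-\Phi^{(q)}_{\rho'}(u^1(q))\ge\Phi_{\rho'}(\hat u)-\Phi_{\rho'}(u^1(q))>0,$$
a contradiction. Thus $\delta:=\rho_*(q)-\rho_*\ge0$.

Testing with $u^1$ gives $\Psi^{(q)}(\rho_*(q))\ge\Psi(\rho_*)+t_1\delta$. Evaluating at $u^0(q)=v(t_0(q))$ and using concavity of $\eta_k$ gives $\Psi^{(q)}(\rho_*(q))\le\Psi(\rho_*)+t_0\delta+Ce^{-cq}$. So $\delta\le Ce^{-cq}$.

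Finally, $t_0(q)$ and $t_1(q)$ solve $r^{(q)}(t)=\rho_*(q)$ and $R^{(q)}(t)=\rho_*(q)$ respectively. We have $r^{(q)}-r=O(e^{-cq})$ near $t_0$ and $t_1$, while $r'(t_0)<0<R'(t_1)$. The last bound follows. ∎

## 3. The loop counts

Put $Y_k=kn_k/V$, and let $e_k$ be the unit vectors. For a maximiser $u$ of $\Phi_\rho$, and for $\delta>0$ and $M_0\in\mathbb N$, define
$$E(u)=\begin{cases}\{\|Y-u\|_1<\delta\},&u\text{ normal},\\ \{\exists k\ge\max(M_0,q_L):\ \|Y-Y_ke_k-u\|_1<\delta\},&u\text{ condensed}.\end{cases}$$

### 3.1 Localisation

**Lemma 3.1.** For all $\delta$ and $M_0$, the union of the events $E(u)$ has probability tending to one.

*Proof.* Take a maximiser $u$. Put $n_k=\lfloor Vu_k/k\rfloor$ for $k\le M$, and place the remaining particles in one loop. This loop has length of order $V$, so it exceeds $q_L$. Stirling's formula, followed by $M\to\infty$, gives $Z\ge e^{V\Psi(\rho)-o(V)}$.

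For the upper bound, put
$$Y_>=\sum_{k>M}Y_k,\qquad D=Y_>^2-\sum_{k>M,\ k\ge q_L}Y_k^2\ \ge0 .$$
Fix $n_1,\dots,n_M$ and $\varepsilon\ge0$. For $k\le M$ use $n!\ge(n/e)^n$. The factors $(Va_k^L/k)^{n_k}/n_k!$ with $M<k\le N$ have total sum at most $\exp(C_0V\sum_{k>M}a_k/k+1+\log N)$, by (1.4). So the configurations with these first $M$ counts and $D\ge\varepsilon$ have total weight at most
$$\exp\big(V[\Phi^M_\rho(\hat Y)-\gamma\varepsilon/2+o(1)]\big),\qquad\hat Y=(\rho V/N)Y\in\mathcal K_\rho .$$
The error is uniform, and there are at most $(N+1)^M$ choices of $n_1,\dots,n_M$.

For compact $F\subset\mathcal K_\rho$ we have $\max_F\Phi_\rho^M\downarrow\max_F\Phi_\rho$. Two conclusions follow:

* $Y$ approaches the finite set of maximisers coordinatewise, in probability;
* for $\varepsilon>0$ and all large $M$, the probability of $D\ge\varepsilon$ tends to zero.

Take $\varepsilon=\delta^2/16$. Take $M\ge M_0$ so large that, in addition, $\sum_{k>M}u_k<\delta/4$ for every maximiser. If $(Y_k)_{k\le M}$ is close to a normal maximiser $u$, then $E(u)$ holds, because $|Y|\to\rho=|u|$. If it is close to the condensed maximiser, let $Y_k$ be the largest coordinate with $k>M$ and $k\ge q_L$. Then $(Y_>-Y_k)^2\le D<\delta^2/16$, and again $E(u)$ holds. ∎

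### 3.2 Exact asymptotics

Let $u$ be one of the following, and let $t>0$ be its multiplier:

* **(I)** a condensed maximiser, with $x=\rho-|u|$;
* **(II)** the maximiser $u^0$ in the setting of Theorem 3.

By the inverse function theorem, for large $L$ there is a stationary point $u^L\to u$ of the problem with cutoff $q_L$ and density $N/V$. Its multiplier satisfies $t_L\to t$, and $u_k^L\le Ce^{-kt_L}$.

In case (I) we solve $R^{(q_L)}(t_L)=N/V$, using $R'(t)>0$. In case (II) we solve $|u^L|=N/V$, using $r'(t)<0$ if $q=\infty$ and (2.4) if $q=1$. For $q=\infty$, note that $r^{(q_L)}\to r$ with all derivatives, locally on $(0,\infty)$. Let $\phi_L$ be the value of the corresponding functional at $u^L$.

**Proposition 3.2.** For all sufficiently small $\delta$ and large $M_0$,
$$W(E(u))\sim\kappa A_1V^{-\sigma}e^{V\phi_L}\ \text{ in case (I)},\qquad W(E(u))\sim A_0V^{-1/2}e^{V\phi_L}\ \text{ in case (II)}.$$
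Here $(\sigma,\kappa)=(1,1/x)$ on the torus, and $(\sigma,\kappa)=(d/2,a_1x^{-1-d/2})$ in the tiling. The constants $A_i\in(0,\infty)$ are given in (3.5).

In case (I), conditionally on $E(u)$, the exceptional index $k$ has $n_k=1$ with probability tending to one.

*Proof.* **Step 1: tilting.** Under $\mathbf P$, let the $n_k$ be independent Poisson variables with means $\lambda_k=Vu_k^La_k^L/(ka_k)$. By (1.4),
$$\sum_k|k\lambda_k-Vu_k^L|\to0,\qquad k^2\lambda_k/V\le Ce^{-kt/2}.$$
Put
$$\Delta_k=\frac{kn_k-Vu_k^L}{\sqrt V},\qquad\Sigma=\sum_k\Delta_k,\qquad Q_L(\Delta)=\frac\gamma2\sum_{k\ge q_L}\Delta_k^2+\frac\gamma2\Sigma^2 .$$
Let $Q$ be the same quadratic form with $q$ in place of $q_L$.

In this step $f_k$ and $\gamma_k$ have cutoff $q_L$. Stationarity means $u_k^L=a_k\exp(k\gamma_ku_k^L-kt_L)$. Expanding $k^2n_k^2$ around $(Vu^L_k)^2$ gives, uniformly over all finitely supported $n$,
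$$W(n)=\mathbf P(n)\exp\Big(V\sum_kf_k(u_k^L)+t_L\sqrt V\,\Sigma+\frac\gamma2\sum_{k\ge q_L}\Delta_k^2+o(1)\Big).\tag{3.1}$$

Let $\mathcal U=\{\|Y-u\|_1<\delta\}$. In case (II) the particle constraint is $\Sigma=0$, so
$$W(E(u))\sim e^{V\phi_L}\,\mathbf E[e^{Q_L};\,\mathcal U,\ \Sigma=0].$$

In case (I), a configuration in $E(u)$ consists of a background $n\in\mathcal U$ and $m$ further loops of one length $k\ge\max(M_0,q_L)$, where $n_k=0$. These loops carry
$$J=km=Vt_L/\gamma-\sqrt V\,\Sigma$$
particles. Their energy factor $e^{\gamma J^2/(2V)}$ cancels the linear term in (3.1). So the configuration has weight
$$e^{V\phi_L+o(1)}\,\mathbf P(n)\,e^{Q_L(\Delta)}\,\frac{(Va_k^L/k)^m}{m!}.\tag{3.2}$$

**Step 2: nondegeneracy.** Put $\|\zeta\|_*^2=\sum\zeta_k^2/(ku_k)$. We claim that
$$2Q(\zeta)\le(1-c)\|\zeta\|_*^2\tag{3.3}$$
for all finitely supported $\zeta$, subject in case (II) to $\sum\zeta_k=0$. With $\omega_k=(1-z_k)/(ku_k)$, we have
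$$\|\zeta\|_*^2-2Q(\zeta)=\sum\omega_k\zeta_k^2-\gamma\Big(\sum\zeta_k\Big)^2 .$$

In case (I), $z_k\le\frac12$ and $\gamma\sum\omega_k^{-1}=-\gamma r'(t)<1$. So Cauchy–Schwarz gives (3.3).

In case (II) with $q=\infty$, $Q(\zeta)=0$.

In case (II) with $q=1$, substitute $\zeta_1=-\sum_{k\ge2}\zeta_k$. We have $1+\omega_1\sum_{k\ge2}\omega_k^{-1}=\varrho'(u_1)$. By Cauchy–Schwarz, the displayed expression is at least $\min\{1,\varrho'(u_1)\}\sum_{k\ge2}\omega_k\zeta_k^2$. By (2.4), this is at least $c\|\zeta\|_*^2$.

**Step 3: large indices.** Let $S=\sum_{k>M}|\Delta_k|$. We claim that for each $A\ge1$, all large $M$, all small $\delta$ and all large $L$,
$$\mathbf E\big[e^{2AS^2};\ S\le2\delta\sqrt V\big]\le C.\tag{3.4}$$
Let $\bar\Delta_k=\Delta_k-\mathbf E\Delta_k$. For $|\theta|\le t\sqrt V/4$, the Poisson generating function gives $\log\mathbf Ee^{\theta\bar\Delta_k}\le C\theta^2e^{-kt/4}$. Also $\mathbf E|\bar\Delta_k|\le Ce^{-kt/4}$. Using $e^{|y|}\le|y|+e^y+e^{-y}-1$ and independence, we get, for large $L$,
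$$\mathbf Ee^{\theta S}\le e^{\varepsilon_M(\theta+\theta^2)}\qquad(0\le\theta\le t\sqrt V/4),$$
where $\varepsilon_M\to0$. Markov's inequality with $\theta=6Ay$ gives $\mathbf P(S>y)\le e^{1-3Ay^2}$ for $y\le t\sqrt V/(24A)$, once $M$ is large. This proves (3.4) for $\delta\le t/(48A)$.

**Step 4: the Gaussian integral.** Let $\zeta=(\Delta_1,\dots,\Delta_M,0,\dots)$. The seminorm $\sqrt{Q_L}$ is bounded by $\sqrt\gamma\,\|\cdot\|_1$, and $Q_L(\zeta)=Q(\zeta)$ for large $L$. So (3.3) gives
$$Q_L(\Delta)\le(\tfrac12-2\varepsilon)\|\zeta\|_*^2+AS^2,$$
with $\varepsilon>0$ and $A$ independent of $M$. In case (II), apply (3.3) to $\zeta-(\sum\zeta_k)e_1$, and note that $|\sum\zeta_k|\le S$ when $\Sigma=0$.

Now choose $M$ by Step 3, and then $\delta$ small. On $\mathcal U$ we have $\|\Delta\|_1\le2\delta\sqrt V$, and Stirling's formula gives
$$\mathbf P(n_1,\dots,n_M)\le CV^{-M/2}e^{-(1/2-\varepsilon)\|\zeta\|_*^2}.$$
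So, given $(n_k)_{k>M}$, each term of the expectation of $e^{Q_L}$ is at most $CV^{-M/2}e^{-\varepsilon\|\zeta\|_*^2+AS^2}$.

In case (I), the sum over $n_1,\dots,n_M$ is a Riemann sum with mesh of order $V^{-1/2}$. In case (II), $\Sigma=0$ determines $n_1$, which leaves a Riemann sum times $V^{-1/2}$. By (3.4), the contribution of $\{\|\zeta\|_*+S>H\}$, multiplied by $\sqrt V$ in case (II), tends to zero as $H\to\infty$, uniformly in large $L$.

On the complementary region the constraint $\mathcal U$ is void for large $L$, and the Poisson local limit theorem applies to $n_1,\dots,n_M$. Let $g_k\sim\mathcal N(0,ku_k)$ be independent. Then $(\Delta_k)_{k>M}$ converges in law in $\ell^1$ to $(g_k)_{k>M}$, by the central limit theorem and the bound on $\mathbf E|\bar\Delta_k|$. Also $Q_L(\Delta)-Q(\Delta)\to0$ in probability. Hence
$$\begin{aligned}\mathbf E[e^{Q_L};\mathcal U]&\to A_1:=\mathbf Ee^{Q(g)}&&\text{in case (I)},\\ \sqrt V\,\mathbf E[e^{Q_L};\mathcal U,\Sigma=0]&\to A_0:=\Big(2\pi\sum ku_k\Big)^{-1/2}\mathbf E\Big[e^{Q(g)}\,\Big|\sum g_k=0\Big]&&\text{in case (II)}.\end{aligned}\tag{3.5}$$
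The bounds above show that both limits are finite. This completes case (II).

**Step 5: a single loop.** The energy does not distinguish one loop of length $J$ from $m$ loops of length $J/m$, so we compare the last factor in (3.2).

For small $\delta$ we have $J/V\in[x/2,2x]$ on $\mathcal U$. For large $L$ the choice $m=1$ is then admissible for every background, and the added loop is the longest. Its factor $Va_J^L/J$ is of order $a_J^L\asymp V^{-\sigma}$. It is asymptotic to $\kappa V^{-\sigma}$ when $\Sigma$ is bounded.

For $m\ge2$ we use (1.4), which also gives $a_k^L\le C/k$ for $k\le N$:
$$\frac{(Va_k^L/k)^m}{m!}\le\Big(\frac{eVa_k^L}{J}\Big)^m\le Cm^{d/2}\Big(\frac Ck\Big)^{m-1}a_J^L .$$
Here $k=J/m\ge M_0$, and we take $M_0\ge2C$. By dominated convergence, the sum over $m\ge2$ is $o(a_J^L)$, uniformly on $\mathcal U$. With (3.2) and Step 4, this proves case (I). ∎

### 3.3 The weights of the phases

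Say that the counts *settle with weights* $(\alpha_u)$ if there are $\delta_L\to0$ and disjoint events $E_L(u)$, indexed by the maximisers and determined by the counts, such that:

* the probability of $E_L(u)$ tends to $\alpha_u$, and $\sum\alpha_u=1$;
* on $E_L(u)$ we have $\|Y-u\|_1<\delta_L$, after removing the longest loop if $u$ is condensed.

We call the removed loop *giant*.

By Lemma 3.1, Proposition 3.2(I) and a diagonal argument, every subsequence has a further subsequence along which the counts settle. If $\rho\ne\rho_*$ or $x_*=0$, Theorem 1 gives the weights required for Theorem 2. So let $\rho=\rho_*$ and $x_*>0$.

**The window.** Let $q\in\{1,\infty\}$. By Proposition 3.2,
$$\frac{W(E(u^1))}{W(E(u^0))}\sim C_*V^{1/2-\sigma}e^{V(\phi_L^1-\phi_L^0)},\qquad C_*=\frac{\kappa A_1}{A_0}.\tag{3.6}$$
For $q=\infty$ the Gaussian integrals give
$$C_*=\kappa\Big(\frac{2\pi\sum_k ku_k^0}{1-\gamma\sum_k ku_k^1}\Big)^{1/2}.$$

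Along each family of stationary points, the derivative of the value with respect to the density is the multiplier. The multiplier is Lipschitz in the density, uniformly in $L$. At density $\rho_*(q_L)$ the two families pass through the two maximisers (by Lemma 2.3 if $q=\infty$), so their values agree there. With $N'=N-\rho_*(q_L)V=o(V)$, we get
$$V(\phi_L^1-\phi_L^0)=\big(t_1(q_L)-t_0(q_L)\big)N'+O(N'^2/V).$$
If $|N'|\le V^{1/4}$, the error is $o(1)$. Otherwise the linear term dominates both the error and $\log V$. So the ratio in (3.6) tends to $C_*e^s$, and the counts settle with weights $1-\alpha$ and $\alpha$.

If $q_L/\log V\to\infty$, Lemma 2.3 shows that replacing $q_L$ by $\infty$ changes $s_L$ by $o(1)$.

**The case $N=\rho_*V+O(1)$.** If $q=\infty$, then $\rho_*(q_L)\ge\rho_*$ by Lemma 2.3, so $s_L\to-\infty$.

If $q<\infty$, Proposition 3.2 gives $W(E(u^1))\le CV^{-\sigma}e^{V\Psi(\rho_*)}$. Since $t_0>0$, identity (3.1) also holds with $u^L$ equal to any normal maximiser. Therefore
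$$Z\ge c\,e^{V\Psi(\rho_*)}\,\mathbf P\Big(\sum kn_k=N\Big)\ge cV^{-1/2}e^{V\Psi(\rho_*)}.$$
The last step uses Chebyshev's inequality for $\sum_{k\ge2}kn_k$ and Stirling's formula for $n_1$. Recall that $\sigma\ge1$. In both cases, then, the condensed maximiser has weight zero.

## 4. From counts to paths

Theorems 2 and 3 follow from §3.3 and the next proposition.

**Proposition 4.1.** Suppose the counts settle with weights $(\alpha_u)$. Put $x_u=\rho-|u|$ and $\bar x=\sum\alpha_ux_u$. The gas converges locally to $\sum\alpha_u\mathsf S(u,x_u)$ on the torus, and to $\sum\alpha_u\mathsf S(u,\bar x)$ in the tiling.

We first treat the giant loop on the torus.

**Lemma 4.2.** If $k/V\to x>0$, a single uniformly rooted Brownian loop of length $k$ on the torus converges locally to $\mathsf S(0,x)$.

*Proof.* Let $\xi_L$ and $\xi$ be the two processes $\xi^{K,T}$. Let $\mu_L^m$ and $\mu^m$ be their $m$-th factorial moment measures, and let $\|\cdot\|$ denote the total variation norm.

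**A uniform bound.** An ordered $m$-tuple of distinct particles is specified by the index of the first one, a cyclic order, and gaps $g_1+\dots+g_m=k$. Since $Va_k^L\ge1$,
$$\|\mu_L^m\|\le k\,(m-1)!\,|K|^m\sum_{g_1+\dots+g_m=k}\ \prod_ia^L_{g_i}.$$
By (1.4), the factor with the largest gap is at most $Cm^{d/2}/V$, and $\sum_{g\le k}a_g^L\le C$. Hence
$$\|\mu_L^m\|\le m!\,C^m.\tag{4.1}$$

**Convergence of moments.** By the Mecke formula,
$$\mu^m=\sum_{\mathcal P}x^{|\mathcal P|}\bigotimes_{B\in\mathcal P}c_B ,$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,m\}$. Here $c_B$ is the factorial moment measure of one trajectory under $\nu_\infty$. By (1.1), it is a sum over distinct integers $(i_l)_{l\in B}$ with minimum $0$. Each term is the image of $\int\mathbb B_y^\infty dy$, restricted to $\{w(\beta i_l)\in K\ \forall l\}$, under taking the particles $i_l$. In particular $\|c_B\|\le|B|!\,|K|^{|B|}\rho_c^{|B|-1}$. Let $c_B^H$ be the part in which consecutive indices differ by at most $H$.

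Fix $H>T$. On the torus, the gaps longer than $H$ cut an $m$-tuple into the blocks of a partition $\mathcal P$. Put $j=|\mathcal P|$. Fix $\mathcal P$ and the relative indices within each block. To each block attach the arc from its first particle until time $\beta T$ after its last one. These arcs are disjoint. By the Markov property, their lifts have joint density
$$(Va_k^L)^{-1}\prod_{l=1}^jp^L_{\beta(g_l-T)}(y_l)$$
with respect to the product of $j$ copies of $\int_\Lambda\mathbb B^\infty_y dy$, restricted to the relevant time intervals. Here the $g_l$ are the long gaps, with fixed sum $k-O(1)$, and the $y_l$ are the displacements between successive arcs.

Sum this density over the $k$ rotations, the $(j-1)!$ cyclic orders of the blocks, and the $(1+o(1))k^{j-1}/(j-1)!$ choices of long gaps. By (1.3), $Va_k^L\to1$, and the factor with the largest gap is $(1+o(1))/V$. Each other factor is $V^{-1}+O((g_l-T)^{-d/2})$. So the sum equals
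$$x^j+O\big((H-T)^{1-d/2}\big)+o(1),$$
uniformly in the $y_l$.

An arc of bounded duration starting in $K$ reaches $K+Lz$, $z\neq0$, with probability $o(1)$. Therefore
$$\limsup_L\Big\|\mu_L^m-\sum_{\mathcal P}x^{|\mathcal P|}\bigotimes_Bc_B^H\Big\|\le C_m(H-T)^{1-d/2}.$$
Letting $H\to\infty$ gives $\|\mu_L^m-\mu^m\|\to0$.

**From moments to laws.** By (4.1), there is $\varepsilon>0$ with $\mathbb E(1+\varepsilon)^{|\xi_L|}\le2$, and the same holds for $\xi$. Fix $m\ge0$ and any measurable functions $\varphi_L$ of $m$ paths with $|\varphi_L|\le1$. Put
$$F_L(z)=\mathbb E\Big[z^{|\xi_L|-m}\sum\varphi_L\Big]-\mathbb E\Big[z^{|\xi|-m}\sum\varphi_L\Big],$$
where the sums run over ordered $m$-tuples of distinct points of $\xi_L$ and $\xi$ respectively.

The $F_L$ are holomorphic and uniformly bounded on $|z|<1+\varepsilon/2$. For each $j$,
$$|F_L^{(j)}(1)|\le\|\mu_L^{m+j}-\mu^{m+j}\|\to0.$$
Montel's theorem gives $F_L(0)\to0$. Since the $\varphi_L$ are arbitrary, the laws restricted to configurations with exactly $m$ points converge in total variation. Tightness of $|\xi_L|$ completes the proof. ∎

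*Proof of Proposition 4.1.* We use Le Cam's inequality. If independent random objects are present with probabilities $p_i$, then the point process of those present is within total variation distance $\sum p_i^2$ of the Poisson process with the same intensity. Also, the distance between two Poisson laws is at most the norm of the difference of their intensities.

Fix $K$ and $T$. In the tiling, given $K_0$, take $K$ to be a large ball containing it. By (1.1) and Gaussian tail bounds, the mean number of particles that lie outside $K$ and hit $K_0$ within time $\beta$ is then as small as we wish. This holds uniformly in $L$, and also in the limit process. So it suffices to treat trajectories with a particle in $K$.

**Negligible loops.** Discard all non-giant loops longer than $M$, and all loops of boxes in which no $E_L(u)$ occurs. Their mean particle density is at most $\max_u\sum_{k>M}u_k+o(1)$. The mean number of their particles in $K$ is at most $|K|$ times this. This follows from (1.1) in the tiling, and from translation invariance on the torus. So these loops are negligible as $L\to\infty$ and then $M\to\infty$. The same is true of the finite loops longer than $M$ in the limit.

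**Short loops.** In the tiling, the mean number of particles in $K$ on loops of length at most $M$ rooted outside $\Lambda$ tends to zero. On the torus, a loop of length $k\le M$ is the projection of a Euclidean loop with probability $a_k/a_k^L\to1$.

Condition on the counts of the torus or of the central box, within $E_L(u)$. For $k\le M$ there are $(1+o(1))Vu_k/k$ independent loops of length $k$. Each has a particle in $K$ with probability $O(1/V)$. By Le Cam's inequality, those that do converge in total variation to the corresponding restriction of the Poisson process with intensity $\sum_{k\le M}u_k\nu_k$.

**The giant loop on the torus.** Given the counts, it is independent of the short loops. Lemma 4.2 completes the proof for the torus.

**Giant loops in the tiling.** A giant loop has length $k\asymp V$ and is rooted uniformly in its box. Its mean number of particles in $K$ is at most
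$$|K|\sum_{i=0}^{k-1}\min\big\{V^{-1},\,C\min(i,k-i)^{-d/2}\big\}\le CV^{2/d-1}\to0 .$$
Summed over all boxes, this mean is at most $C|K|$, by (1.1). So the giant loop of the central box can be ignored. The others are independent of each other and of the central box. By Le Cam's inequality, those with a particle in $K$ are asymptotically Poisson.

Bridge displacements have variance $O(V)$, and $\ell_L\gg\sqrt V$. So extending the roots to all of $\mathbb R^d$ changes the intensity by $o(1)$. The intensity is then the restriction of $\sum_k\theta_k^L\nu_k$, where $\theta^L_k$ is $k/V$ times the probability that a box has a giant loop of length $k$. We have $\sum_k\theta_k^L\to\bar x$. It remains to compare $\nu_k$ with $\nu_\infty$ for large $k$.

Under $\mathbb B_y^k$, the probability that some particle at cyclic distance more than $H$ from the root lies in $K$ is at most $CH^{1-d/2}$, uniformly in $y$ and $k\le\infty$. Let $\mathcal A_H$ be the set of trajectories that have particles in $K$, all within $H$ steps after a first one. By (1.1), the trajectories with a particle in $K$ that are not in $\mathcal A_H$ have $\nu_k$-mass $O(H^{1-d/2})$.

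For $k>2H$, the first particle is unique. By (1.1), the restriction of $\nu_k$ to $\mathcal A_H$, rooted at that particle, is
$$\int_K\mathbb B_y^k\big(\ \cdot\ ;\ w(\beta i)\notin K\text{ for all particle indices }i\notin\{0,\dots,H\}\big)\,dy .$$
On every bounded time interval, $\mathbb B^k_y\to\mathbb B_y^\infty$ in total variation. The uniform bound above controls the constraint at distant indices. Hence the image of the displayed measure on the arc $[0,\beta(H+T+1)]$ converges in total variation to its counterpart for $k=\infty$.

The two Poisson processes of arcs can therefore be coupled to coincide with probability tending to one. Letting $H$ and $M$ tend to infinity, and then enlarging $K$, gives the required matching. ∎
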